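# Collapsing Ricci-flat Kähler metrics form a Cauchy family: a short proof of Tosatti's adiabatic limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tosatti's theorem that Ricci-flat Kähler metrics on a fibred Calabi–Yau manifold collapse to a metric on the base whose Ricci form is the Weil–Petersson form. The new step compares two members of the family by the arithmetic–geometric mean inequality and shows that the family is Cauchy. This one inequality gives the existence of the limit, its independence of subsequences, and its equation. No existence, uniqueness or $L^\infty$ theory for degenerate Monge–Ampère equations is used.

## 1. The theorem

Let $(X,\omega_X)$ be a compact connected Kähler $n$-manifold with $c_1(X)=0$ in $H^2(X,\mathbb R)$. Let $f:X\to Z$ be a holomorphic map to a compact Kähler manifold $(Z,\omega_Z)$. Assume that $Y=f(X)$ is a normal irreducible subvariety of dimension $m$, with $0<m<n$, and that the fibres $X_y=f^{-1}(y)$ are connected.

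Let $S\subsetneq X$ be the analytic set formed by the singular fibres and the fibres over singular points of $Y$. Then $f$ is a proper submersion from $X^\circ=X\setminus S$ onto the manifold $Y^\circ=Y\setminus f(S)$. Put
$$r=n-m,\qquad dd^c=i\partial\bar\partial,\qquad \omega_Y=\omega_Z|_{Y^\circ},\qquad \omega_0=f^*\omega_Z,\qquad \omega_t=\omega_0+t\omega_X .$$
After rescaling $\omega_X$ and $t$, we may assume that $\int_{X_y}\omega_X^r=1$ for $y\in Y^\circ$.

For $0<t\le1$, let $\tilde\omega_t=\omega_t+dd^c\varphi_t$ be the Ricci-flat Kähler metric in $[\omega_t]$. Any two Ricci-flat volume forms on $X$ are proportional, and $\omega_0^{m+1}=0$. So there is a fixed smooth probability volume form $\mu$ with
$$\tilde\omega_t^n=V_t\,\mu,\qquad V_t=\int_X\omega_t^n=\binom nm c\,t^r\,(1+O(t)),\qquad c=\int_X\omega_0^m\wedge\omega_X^r>0. \tag{1}$$
We normalise $\int_X\varphi_t\,d\mu=0$. Fibre integration gives a smooth probability volume form $\nu=f_*\mu$ on $Y^\circ$.

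The Weil–Petersson form is defined locally on $Y^\circ$ by
$$\omega_{WP}=-dd^c\log\int_{X_y}|\Psi_y|^{2/\ell},$$
where $\Psi_y$ is a nowhere vanishing holomorphic section of $K_{X_y}^{\otimes\ell}$ that depends holomorphically on $y$.

**Theorem.** *There is a bounded smooth function $\psi$ on $Y^\circ$ such that $\omega=\omega_Y+dd^c\psi$ is a Kähler metric and the following hold.*

**(a)** *As $t\to0$, $\varphi_t\to f^*\psi$ in $L^1(X)$ and in $C^{1,\beta}_{\rm loc}(X^\circ)$ for every $0<\beta<1$. In particular $\tilde\omega_t\to f^*\omega=\omega_0+dd^cf^*\psi$ weakly as currents on $X$. Moreover $\tilde\omega_t\to f^*\omega$ in $L^p_{\rm loc}(X^\circ)$ for every $p<\infty$.*

**(b)** *On $Y^\circ$ we have $\omega^m=c\,\nu$ and $\operatorname{Ric}(\omega)=\omega_{WP}$.*

**(c)** *For every compact $K\subset Y^\circ$ and every $k\ge0$,*
$$\big\|\tilde\omega_t|_{X_y}\big\|_{C^k(X_y,\,\omega_X)}\le C_{K,k}\,t\qquad (y\in K).$$

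This contains the whole of Tosatti's main theorem [T2, Theorem 1.2]. He normalises potentials by their supremum. This makes no difference, since $\sup_X\varphi_t$ converges by (a) and Hartogs' lemma.

### Previous work

Gross–Wilson [GW] treated elliptic K3 surfaces with 24 nodal fibres by gluing. Song–Tian [ST1] introduced an approach through a priori estimates on surfaces, and Tosatti [T2] proved the general theorem.

The convergence of the metrics was later improved to $C^0_{\rm loc}$ by Tosatti–Weinkove–Yang [TWY], and to $C^\alpha_{\rm loc}$ and then $C^\infty_{\rm loc}$ by Hein–Tosatti [HT1, HT2]. These stronger results take [T2] as an input; see the survey [T3]. Di Nezza–Guedj–Guenancia [DGG] extended the weak convergence to singular settings.

The simplest proof I know in the literature is that of [T2] with two later improvements. The $L^\infty$ estimate can be taken from Guo–Phong–Tong [GPT], and the third-order computation can be replaced by a rescaling [TWY, TZ]. Besides the local estimates, that proof needs:

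1. a uniform $L^\infty$ estimate for collapsing Monge–Ampère equations [DP, EGZ2, GPT];
2. the $L^{1+\varepsilon}$ integrability of the density of $f_*\mu$, and the existence of a bounded solution of the limit equation on the singular space $Y$, smooth on $Y^\circ$ [ST2, K, EGZ1];
3. a term-by-term expansion of $\tilde\omega_t^n$, with repeated integrations by parts, to show that subsequential limits solve that equation;
4. the uniqueness theorem for bounded weak solutions on $Y$.

### What is new

The conclusions of the Theorem are known. The contribution is the proof.

**Items 2, 3 and 4 are replaced by one elementary inequality, Proposition 3**, together with ordinary interior elliptic regularity. We compare $\tilde\omega_t$ with $\tilde\omega_s$ for $s\ll t$, so no candidate limit has to be constructed in advance. The singular fibres enter this comparison only through the fact that $\mu(S)=0$. Item 1 is replaced by a short argument in Riemannian comparison geometry (Lemma 1).

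Near-equality in the arithmetic–geometric mean inequality is used pointwise in [TWY], and Fong–Liu [FL] use an integral comparison between cohomologous collapsing metrics. Both do so after the limit has been identified. To my knowledge, using it to construct and identify the limit is new.

The local estimates (Lemma 2) follow the ideas of [ST1, T2, TWY, TZ] and are proved in full. Since the theorem concerns compact subsets of $X^\circ$, a cutoff replaces the analysis of degenerating fibres in [T2]. We therefore do not recover the explicit blow-up rates near $S$ in the auxiliary Theorems 2.2 and 2.3 of that paper.

## 2. Classical tools

We use four standard facts. None of them concerns collapsing or singular spaces.

**(F1) Yau's theorem and $C^0$ estimate** [Y1]. Let $(M^q,\gamma)$ be a compact connected Kähler manifold. Every smooth positive volume form of mass $\int_M\gamma^q$ equals $(\gamma+dd^cu)^q$ for a Kähler potential $u$, unique up to a constant. If $(\gamma+dd^cu)^q\le A\gamma^q$, then $\operatorname{osc}u$ is bounded in terms of $A$, $q$, and the volume and the Sobolev and Poincaré constants of $\gamma$. In a smooth family this bound is therefore locally uniform. The normalised solution depends smoothly on the parameters, by the implicit function theorem.

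**(F2) The Chern–Lu inequality** [Y2]. Let $F$ be a holomorphic map from a Ricci-flat Kähler manifold $(M,\gamma)$ to a compact Kähler manifold $(M',\gamma')$, and let $E=\operatorname{tr}_\gamma F^*\gamma'$. Then $\Delta_\gamma\log E\ge-AE$ wherever $E>0$, where $A\geq 0$ depends only on $\gamma'$.

**(F3) Comparison geometry.** Consider a compact Riemannian $2n$-manifold with $\operatorname{Ric}\ge0$, diameter $D$ and normalised volume measure $\mu$. By Bishop–Gromov, every ball of radius $R\le D$ has measure at least $(R/D)^{2n}$. The mean-zero Green function with respect to $\mu$ is at least $-C_nD^2$ [BM, Theorem 3.2]. By Green's formula, for a constant $a\ge 0$,
$$\Delta u\ge-a\quad\Longrightarrow\quad\max u\le\int u\,d\mu+C_nD^2a .$$

**(F4) Interior regularity in the uniformly elliptic case** (Calabi, Evans–Krylov).

(i) Suppose a Ricci-flat Kähler metric on the unit ball of $\mathbb C^q$ satisfies $\Lambda^{-1}\le(g_{j\bar k})\le\Lambda$. Then each derivative of $g_{j\bar k}$ at the origin is bounded in terms of $\Lambda$, $q$ and its order; see [HT1, §2].

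(ii) Suppose a continuous function $u$ satisfies $\Lambda^{-1}\le(u_{j\bar k})\le\Lambda$ as distributions, and $\det(u_{j\bar k})=h$ almost everywhere with $h$ smooth. Then $u$ is smooth; see [BD, (2)].

Part (ii) is a case of the real Evans–Krylov theory, as in [W]. Indeed, $u$ lies in $W^{2,p}_{\rm loc}$ for all $p<\infty$ and solves $\min_B\operatorname{tr}(B\cdot(u_{j\bar k}))=q\,h^{1/q}$, where $B$ ranges over Hermitian matrices with $\det B=1$ and $\Lambda^{-2}\le B\le\Lambda^2$. So $u$ is a viscosity solution of a concave uniformly elliptic equation, and [CC, Theorems 6.6 and 8.1] give $u\in C^{2,\alpha}$. Schauder theory for the original equation then gives smoothness.

*Conventions.* Constants are independent of $t$, and later of $s$. We write $\Delta_t=\operatorname{tr}_{\tilde\omega_t}dd^c$. Functions and forms on $Y^\circ$ are often identified with their pullbacks to $X^\circ$.

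## 3. A priori bounds

**Lemma 1.** *On all of $X$ we have $|\varphi_t|\le C$ and $\omega_0\le C\tilde\omega_t$.*

*Proof.* We first bound the diameter $D$ of $\tilde\omega_t$. This bound is due to Tosatti [T1] and Zhang [Z], building on [DPS]. Here is a direct proof.

Choose points $x_0,x_1$ at distance $D$, and let $u$ be the $\tilde\omega_t$-distance from $x_0$. Then $|du|^2_{\omega_X}\le\operatorname{tr}_{\omega_X}\tilde\omega_t$ almost everywhere. By (F3), the balls of radius $D/3$ about $x_0$ and $x_1$ each have $\mu$-measure at least $3^{-2n}$. The values of $u$ on the two balls differ by at least $D/3$. The Poincaré inequality of the fixed metric $\omega_X$ now gives
$$3^{-4n}\Big(\frac D3\Big)^2\le\iint|u(x)-u(x')|^2\,d\mu\,d\mu\le C\int_X|du|_{\omega_X}^2\,\omega_X^n\le C\int_X\tilde\omega_t\wedge\omega_X^{n-1}\le C,$$
since the last integral is cohomological. Thus $D\le C$.

Next we bound the potential by Green's formula, as in [BM]. We have
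$$\Delta_t(-\varphi_t)=\operatorname{tr}_{\tilde\omega_t}\omega_t-n\ge-n,\qquad \Delta_1\varphi_t\ge-\operatorname{tr}_{\tilde\omega_1}\omega_t\ge-C .$$
Both $\tilde\omega_t$ and $\tilde\omega_1$ have normalised volume $\mu$, and $\int\varphi_t\,d\mu=0$. So (F3) gives $|\varphi_t|\le C$.

Finally let $E=\operatorname{tr}_{\tilde\omega_t}\omega_0$. By (F2) applied to $f:X\to Z$,
$$\Delta_t\big(\log E-(A+1)\varphi_t\big)\ge E-(A+1)n$$
wherever $E>0$. So $E\le C$ at a maximum point of $\log E-(A+1)\varphi_t$. Since $\varphi_t$ is bounded, $E\le C$ everywhere. ∎

**Lemma 2.** *For every compact $K\subset Y^\circ$ there is a constant $C_K$ such that*
$$\operatorname{osc}_{X_y}\varphi_t\le C_K\,t\quad(y\in K), \tag{2}$$
$$C_K^{-1}\omega_t\le\tilde\omega_t\le C_K\,\omega_t\quad\text{on }f^{-1}(K). \tag{3}$$
*Moreover, part (c) of the Theorem holds.*

*Proof.* Choose $\eta\in C_c^\infty(Y^\circ)$ with $0\le\eta\le1$ and $\eta=1$ on $K$. We work over $\operatorname{supp}\eta$ and let constants depend on $\eta$. There the volume forms $\tilde\omega_t^n$, $\omega_t^n$ and $t^r\omega_X^r\wedge\omega_0^m$ are uniformly comparable, by (1) and because $f$ is a submersion.

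*Proof of (2).* Lemma 1 gives
$$\tilde\omega_t^r\wedge\omega_0^m\le C\tilde\omega_t^n\le Ct^r\,\omega_X^r\wedge\omega_0^m .$$
Wedging with $\omega_0^m$ sees only the restriction to the fibres. So on each fibre the Kähler metric $t^{-1}\tilde\omega_t=\omega_X+dd^c(\varphi_t/t)$ has volume form at most $C\omega_X^r$. By (F1), (2) holds for all $y\in\operatorname{supp}\eta$.

*Proof of (3).* Let $\underline\varphi_t=f_*(\varphi_t\,\omega_X^r)$ be the fibre average, and put
$$w=\frac{\underline\varphi_t-\varphi_t}{t},\qquad E=t\operatorname{tr}_{\tilde\omega_t}\omega_X .$$
By (2), $|w|\le C$. Fibre integration preserves positivity and commutes with $dd^c$, so
$$dd^c\underline\varphi_t=f_*\big((\tilde\omega_t-\omega_t)\wedge\omega_X^r\big)\ge-f_*(\omega_1\wedge\omega_X^r)\ge-C\omega_Y .$$
Also $dd^c\log\eta\ge-C\eta^{-2}\omega_Y$ where $\eta>0$. Take traces using Lemma 1, and apply (F2) to the identity map $(X,\tilde\omega_t)\to(X,\omega_X)$. This gives
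$$t\Delta_tw\ge E-C,\qquad \Delta_t\log\eta\ge-C\eta^{-2},\qquad t\Delta_t\log E\ge-AE .$$
Hence $Q=\log(\eta^2E)+(A+1)w$ satisfies
$$t\Delta_tQ\ge E-C\eta^{-2}.$$
The function $Q$ attains its maximum on $\{\eta>0\}$, and $\eta^2E\le C$ at that point. Since $w$ is bounded, $\eta^2E\le C$ everywhere. With Lemma 1, this gives $\omega_t\le C\tilde\omega_t$ over $K$. The reverse inequality follows because the two volume forms are comparable.

*Proof of (c).* Cover $f^{-1}(K)$ by finitely many charts with coordinates $(z,y)\in\mathbb C^r\times\mathbb C^m$ and $f(z,y)=y$, each relatively compact in a larger such chart. Given a point $(z_0,y_0)$ in one of them, pull back $t^{-1}\tilde\omega_t$ by
$$(z,y)\mapsto(z_0+\delta z,\ y_0+\delta\sqrt t\,y),$$
where $\delta>0$ is small and fixed. The result is a Ricci-flat Kähler metric on the unit ball. By (3) for a larger compact set, it is uniformly equivalent to the Euclidean metric. By (F4)(i), all $z$-derivatives of its $z\bar z$-components are bounded at the origin, uniformly in $t$ and $(z_0,y_0)$. This is (c). ∎

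## 4. Comparing two metrics of the family

For $s\ll t$, we enlarge the fibres of $\tilde\omega_s$ to obtain a Kähler metric $\alpha$ in the class of $\tilde\omega_t$. We then show that $\alpha$ is close to $\tilde\omega_t$.

Fix a compact set $K\subset Y^\circ$, and put
$$U=f^{-1}(K),\qquad \varepsilon_K=\mu(X\setminus U).$$
Since $\mu(S)=0$, we have $\varepsilon_K\to0$ as $K$ exhausts $Y^\circ$.

Along a smooth fibre write $\mu=\mu_y\wedge\nu$, so that $\mu_y$ is a probability volume form on $X_y$. By (F1), there is $\rho\in C^\infty(X^\circ)$ such that $\omega_X+dd^c\rho$ restricts on each $X_y$ to a Kähler metric with volume form $\mu_y$. This is the usual semi-Ricci-flat form. With $\eta$ as in the proof of Lemma 2, define
$$\theta=\omega_X+dd^c(\eta\rho),$$
a smooth form on all of $X$ in the class $[\omega_X]$.

Outside $f^{-1}(\operatorname{supp}\eta)$ we have $\theta=\omega_X$. On each smooth fibre $\eta$ is constant, so $\theta$ restricts to a convex combination of two Kähler metrics. Thus on the compact set $f^{-1}(\operatorname{supp}\eta)$ the form $\theta$ is positive on the kernel of $\omega_0$. It follows that, for some $N=N(K)$,
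$$\theta+N\omega_0>0\ \text{ on }X,\qquad\qquad \theta^r\wedge\nu=\mu\ \text{ on }U. \tag{4}$$

For $0<s<t$ define
$$\alpha=\tilde\omega_s+(t-s)\theta\ \in[\omega_t].$$
By (4) and Lemma 1,
$$\alpha\ge(1-C_Kt)\,\tilde\omega_s\quad\text{on }X. \tag{5}$$
From now on we take $t<1/C_K$, so that $\alpha$ is a Kähler metric on $X$. Let $\lambda_1,\dots,\lambda_n>0$ be its eigenvalues with respect to $\tilde\omega_t$, and put
$$\lambda_0=\frac{\tilde\omega_t^n}{\alpha^n},\qquad\text{so that}\qquad\lambda_0\lambda_1\cdots\lambda_n=1 .$$
Write $\overline{\lim}$ for the iterated limit $\limsup_{t\to0}\limsup_{s\to0}$, taken with $K$ fixed.

**Proposition 3.**
$$\overline{\lim}\ \int_U\sum_{j=0}^n|\lambda_j-1|\,d\mu\ \le\ 2(n+1)\sqrt{\varepsilon_K}.$$

*Proof.* The numbers $\lambda_0,\dots,\lambda_n$ have product $1$, so their sum is at least $n+1$. We show that on average it is hardly larger.

Since $\alpha$ and $\tilde\omega_t$ are cohomologous,
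$$\int_U\sum_{j=1}^n\lambda_j\,d\mu\le\int_X\sum_{j=1}^n\lambda_j\,d\mu=\frac n{V_t}\int_X\alpha\wedge\tilde\omega_t^{n-1}=n. \tag{6}$$

To estimate $\lambda_0$, consider for a positive $(1,1)$-form $\gamma$ on $X^\circ$ the function
$$J(\gamma)=\frac{\gamma^r\wedge\nu}{\gamma^n}.$$
Let $y^1,\dots,y^m$ be local coordinates on the base. Up to a positive factor independent of $\gamma$, $J(\gamma)$ is the squared norm $|dy^1\wedge\dots\wedge dy^m|_\gamma^2$. Norms of forms decrease when the metric increases, so (5) gives
$$J(\alpha)\le(1-C_Kt)^{-m}J(\tilde\omega_s).$$
On the fibres, $\alpha\ge(t-s)\theta>0$. So by (4), $\alpha^r\wedge\nu\ge(t-s)^r\mu$ on $U$. Combining these inequalities, on $U$ we get
$$\lambda_0=\frac{V_t\,\mu}{\alpha^n}\le\frac{V_t}{(t-s)^r}\,J(\alpha)\le\frac{V_t}{(t-s)^r(1-C_Kt)^m}\cdot\frac{\tilde\omega_s^r\wedge\nu}{V_s\,\mu}.$$
Integrate against $\mu$. Since $\int_{X_y}\tilde\omega_s^r=s^r$ and $\nu(K)\le1$,
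$$\int_U\lambda_0\,d\mu\le\frac1{(1-C_Kt)^m}\cdot\frac{V_t}{(t-s)^r}\cdot\frac{s^r}{V_s}.$$
By (1), the right side tends to $1$ when $s\to0$ and then $t\to0$. Together with (6), this gives
$$\overline{\lim}\int_U\sum_{j=0}^n\lambda_j\,d\mu\le n+1. \tag{7}$$

All remaining sums run from $0$ to $n$. The arithmetic–geometric mean inequality gives $\sum\sqrt{\lambda_j}\ge n+1$. Hence
$$\sum\big(\sqrt{\lambda_j}-1\big)^2\le\sum\lambda_j-(n+1).$$
We also have
$$\sum\big(\sqrt{\lambda_j}+1\big)^2\le2\sum\lambda_j+2(n+1).$$
By (7) and $\mu(U)=1-\varepsilon_K$, the integrals over $U$ of these two left sides have $\overline{\lim}$ at most $(n+1)\varepsilon_K$ and $4(n+1)$ respectively. Since $|\lambda-1|=|\sqrt\lambda-1|(\sqrt\lambda+1)$, the Cauchy–Schwarz inequality finishes the proof. ∎

## 5. Proof of the Theorem

Part (c) was proved in Lemma 2. In Proposition 3, the terms $j\ge1$ will give convergence, and the term $j=0$ will give the limit equation.

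**The metrics converge.** Fix a compact set $L\subset X^\circ$ and take any compact $K\supset f(L)$. By (3), on $L$ we have
$$|\alpha-\tilde\omega_t|_{\omega_X}\le C_L\sum_{j=1}^n|\lambda_j-1|,\qquad\qquad|\alpha-\tilde\omega_s|_{\omega_X}\le C_K\,t,$$
where $C_L$ does not depend on $K$. Proposition 3 gives
$$\overline{\lim}\ \|\tilde\omega_s-\tilde\omega_t\|_{L^1(L)}\le 2(n+1)\,C_L\sqrt{\varepsilon_K}.$$
The left side does not depend on $K$, so it is zero. By the triangle inequality, $\tilde\omega_t$ is Cauchy in $L^1(L)$ as $t\to0$. Thus $\tilde\omega_t$ converges in $L^1_{\rm loc}(X^\circ)$ to a form $\chi$. By (3), it also converges in $L^p_{\rm loc}$ for every $p<\infty$.

**The potentials converge.** The functions $\varphi_t$ are uniformly bounded, and by (3) so are the $\Delta_{\omega_X}\varphi_t$ on compact subsets of $X^\circ$. Linear elliptic estimates make the family precompact in $C^{1,\beta}_{\rm loc}(X^\circ)$ for every $\beta<1$.

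Every subsequential limit $\varphi$ as $t\to0$ is bounded, has $\int\varphi\,d\mu=0$, and satisfies $dd^c\varphi=\chi-\omega_0$ on $X^\circ$. The difference of two such limits is bounded and pluriharmonic on $X^\circ$. It therefore extends across the analytic set $S$ as a plurisubharmonic function on the compact manifold $X$. So it is constant, and the constant is zero.

Hence $\varphi_t\to\varphi$ in $C^{1,\beta}_{\rm loc}(X^\circ)$, and also in $L^1(X)$ by dominated convergence. By (2), $\varphi=f^*\psi$ for a bounded continuous function $\psi$ on $Y^\circ$. Put $\omega=\omega_Y+dd^c\psi$. Then $\chi=f^*\omega$, and (3) gives
$$C_K^{-1}\omega_Y\le\omega\le C_K\,\omega_Y\quad\text{almost everywhere on each compact }K\subset Y^\circ. \tag{8}$$
This proves all the convergence statements in (a).

**The limit equation.** Fix $K$, and choose a sequence $s\to0$ along which $\tilde\omega_s\to f^*\omega$ almost everywhere. For small fixed $t$, the form $f^*\omega+t\theta$ is positive almost everywhere on $U$, by (4) and (8). So along the sequence
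$$\lambda_0\longrightarrow\frac{V_t\,\mu}{(f^*\omega+t\theta)^n}\quad\text{almost everywhere on }U.$$
Now let $t\to0$. Since $(f^*\omega)^{m+1}=0$, (4) gives
$$t^{-r}(f^*\omega+t\theta)^n\longrightarrow\binom nm (f^*\omega)^m\wedge\theta^r=\binom nm\frac{\omega^m}{\nu}\,\mu .$$
By (1), the iterated limit of $\lambda_0$ is therefore $c\nu/\omega^m$. Applying Fatou's lemma twice to Proposition 3, we get
$$\int_K\Big|\frac{c\,\nu}{\omega^m}-1\Big|\,d\nu\le2(n+1)\sqrt{\varepsilon_K}.$$
Letting $K$ exhaust $Y^\circ$ shows that $\omega^m=c\,\nu$ almost everywhere. By (8) and (F4)(ii), applied to local potentials of $\omega$, the function $\psi$ is smooth and $\omega$ is a Kähler metric on $Y^\circ$.

**The Ricci form.** Over a small coordinate ball in $Y^\circ$, take $\Psi_y$ as in the definition of $\omega_{WP}$, and write $dy=dy^1\wedge\dots\wedge dy^m$. Then $\Theta=\Psi_y\otimes(dy)^{\otimes\ell}$ is a nowhere vanishing holomorphic section of $K_X^{\otimes\ell}$ over this ball.

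Ricci-flatness says that $\mu=e^h|\Theta|^{2/\ell}$ with $h$ pluriharmonic. The fibres are compact and connected, so $h$ is the pullback of a pluriharmonic function on the ball. Integrating along the fibres gives
$$\omega^m=c\,\nu=c\,e^h\Big(\int_{X_y}|\Psi_y|^{2/\ell}\Big)|dy|^2 .$$
Applying $-dd^c\log$ to the density gives $\operatorname{Ric}(\omega)=\omega_{WP}$. This proves (b) and completes the proof. ∎
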